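\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hdim}{Hdim}

\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\N}{\mathbb N}
\newcommand{\ttp}{A\ot_\tau B}
\newcommand{\rbar}{\overline{\mathrm{Bar}}}

\begin{document}

\begin{abstract}
We construct bimodule resolutions over a twisted tensor product of algebras
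from resolutions over the factors that need not be compatible with the
twisting map. For every twisting map, one resolution may be arbitrary if the
twisting preserves the generators of the other. Both may be arbitrary if one
factor is connected graded and the twisting does not raise its degrees, or if
the twisting preserves a nilpotent augmentation ideal. To resolve the algebra
itself, the twisting map need not be bijective. We show that the bimodule
theorem of Shepler and Witherspoon fails as stated, and we obtain a corrected
form as a corollary. Applications concern Hochschild dimension, skew
Calabi-Yau algebras, and resolutions of left modules.
\end{abstract}

\title[Resolutions without compatible chain maps]
{Resolutions for twisted tensor products without compatible chain maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebra that factors, as a vector space, into the tensor product of two
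subalgebras $A$ and $B$ is determined by those subalgebras together with a
rule $\tau:B\ot A\to A\ot B$ for reordering their elements. Following
\v{C}ap, Schichl, and Van\v{z}ura~\cite{CSV}, one calls it a {\em twisted
tensor product} and writes $C=\ttp$. Ore extensions, Weyl algebras, skew group
algebras, and smash products with Hopf algebras are all of this form.

One would like to do homological algebra over $C$ using resolutions already
known for $A$ and $B$. Let $P_\bu=A\ot V_\bu\ot A$ and
$Q_\bu=B\ot W_\bu\ot B$ be free resolutions of an $A$-bimodule $M$ and a
$B$-bimodule $N$. Suppose that $\tau$ extends to $M$ and $N$, so that
$M\ot N$ is a $C$-bimodule. By a {\em product resolution} we mean a free
resolution of $M\ot N$ with terms
\begin{equation}\label{eqn:product}
X_n=\bigoplus_{i+j=n}C\ot V_i\ot W_j\ot C\,.
\end{equation}
For $M=A$ and $N=B$, such a resolution computes the Hochschild (co)homology of
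$C$ and is no larger than in the untwisted case.

Resolutions of this kind, and their one-sided analogs, are known in many
cases. Gopalakrishnan and Sridharan~\cite{GS} treated Ore extensions.
Guccione and Guccione~\cite{GG99,GG} worked with bar and Koszul resolutions,
Bergh and Oppermann~\cite{BO} with bicharacters, and Jara Mart\'inez, L\'opez
Pe\~na, and \c{S}tefan~\cite{JLS} with Koszul pairs. Negron~\cite{Negron}
resolved smash products starting from an equivariant resolution. Wang, Shen,
and Lu (see~\cite{SZL}) resolved the trivial module for certain twisted tensor
products of connected graded algebras, assuming that each term of the minimal
resolution over $B$ is generated in one degree. The general framework is due
to Shepler and Witherspoon~\cite{SW}. Their bimodule theorem assumes that
$\tau$ lifts to bijective chain maps on both resolutions, commuting strictly
with all products and actions, and that these lifts respect embeddings into
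free bimodules. Later accounts, for bimodules~\cite{KMOOW} and for modules over
commutative ground rings~\cite{WW}, retain the lifts and take projectivity of
the resulting complex as a hypothesis.

In this paper we construct product resolutions with no lift of $\tau$ to
$P_\bu$, and often with no lift to $Q_\bu$ either. Our main result,
Theorem~\ref{thm:main}, covers three situations. In the first, $\tau$ and
$P_\bu$ are arbitrary and $Q_\bu$ carries a lift that preserves its
generators, as a bar resolution always does. In the second, $B$ is connected
graded and the twisting does not raise degrees in $B$ or $N$. Then {\em both}
resolutions are arbitrary, as is the algebra $A$, and no Koszul or purity
assumption is made. In the third, the twisting preserves a nilpotent (or
graded) augmentation ideal of $B$, and again neither resolution needs a lift.
When $M=A$, in particular for $C$ as a bimodule over itself, the twisting maps
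need not be bijective. We glue resolutions by the method of Wall~\cite{Wall},
a form of which was used for crossed products in~\cite{GG}. The point is that
only the homology $\Tor^{B^e}(k,N)$ has to be twisted, and in the last two
situations it inherits a twisting from the bar resolution.

Some hypothesis is necessary. In fact \cite[Theorem~3.10]{SW} is false as
stated, even for the Koszul resolutions of $k[x]$ and $k[y]$
(Proposition~\ref{prop:counter}). Corollary~\ref{cor:strict} gives a corrected
form in which only one resolution is subject to an embedding condition. It
covers the bar, Koszul, and Ore extension resolutions constructed
in~\cite{SW}. We also bound the Hochschild dimension of $C$ and show that the
skew Calabi-Yau property passes to a large class of twisted tensor products.
For left modules, we show that no condition on the twisting map beyond
bijectivity is needed.

Section~\ref{sec:prelim} contains definitions and the counterexample.
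Theorem~\ref{thm:main} is proved in Section~\ref{sec:bimod}, which ends with
examples. Section~\ref{sec:CY} treats skew Calabi-Yau algebras, and
Section~\ref{sec:left} treats left modules.

Except in Section~\ref{sec:left}, $k$ is a field, of any characteristic.
Algebras and unadorned tensor products are over $k$, and $R^e=R\ot R^{op}$ for
an algebra $R$. Complexes are chain complexes in nonnegative degrees unless we
say otherwise.

\section{Twisted tensor products and twisted spaces}\label{sec:prelim}

We set up the bimodules to be resolved and then explain why the hypotheses
of~\cite{SW} do not suffice. Let $A$ and $B$ be algebras with multiplications
$m_A$ and $m_B$.

\subsection*{Twisted tensor products}
A {\em twisting map} is a linear map $\tau:B\ot A\to A\ot B$ such that
$\tau(1\ot a)=a\ot1$, $\tau(b\ot1)=1\ot b$, and
\[
\tau(1\ot m_A)=(m_A\ot1)(1\ot\tau)(\tau\ot1),\qquad
\tau(m_B\ot1)=(1\ot m_B)(\tau\ot1)(1\ot\tau)\,.
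\]
Unlike~\cite{SW}, we do not include bijectivity in the definition. The algebra
$C=\ttp$ has underlying space $A\ot B$. It is generated by $A$ and $B$ subject
to the relations $ba=\sum a'b'$, where $\tau(b\ot a)=\sum a'\ot b'$. It is
free as a left $A$-module and as a right $B$-module. If $\tau$ is bijective,
then multiplication also identifies $B\ot A$ with $C$.

\subsection*{Twisted spaces}
We will need to move elements of $A$ past vector spaces that carry no action
of $B$.

\begin{definition}
A {\em twisted space} is a vector space $W$ with a linear map
$\tau_W:W\ot A\to A\ot W$, its {\em twist}, such that $\tau_W(w\ot1)=1\ot w$
and
\[
\tau_W(1\ot m_A)=(m_A\ot1)(1\ot\tau_W)(\tau_W\ot1)\,.
\]
A {\em morphism} is a linear map $f:W\to W'$ with
$\tau_{W'}(f\ot1)=(1\ot f)\tau_W$.
\end{definition}

The tensor product $W\ot W'$ is twisted by $(\tau_W\ot1)(1\ot\tau_{W'})$. The
field $k$ is twisted by the flip and $B$ is twisted by $\tau$. The unit and
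multiplication of $B$ are then morphisms.

\begin{lemma}\label{lem:abelian}
Direct sums and tensor products of twisted spaces, and kernels, images, and
cokernels of morphisms, are twisted spaces. So is the homology of a complex of
twisted spaces. If the given twists are bijective, then so are the resulting
ones.
\end{lemma}

\begin{proof}
For tensor products this follows from the formula above. The rest holds
because $-\ot A$ and $A\ot-$ are exact and commute with direct sums.
\end{proof}

If $M$ is an $A$-bimodule and $W$ is a twisted space, then $M\ot W$ is an
$A$-bimodule. The left action is on $M$, and
\begin{equation}\label{eqn:MW}
(m\ot w)a=\sum ma'\ot w'\qquad\text{where }\ \tau_W(w\ot a)=\sum a'\ot w'\,.
\end{equation}
This construction is an exact functor of $M$ and of $W$.

\subsection*{Bimodules over twisted tensor products}

\begin{definition}
A {\em twisted bimodule} is a $B$-bimodule $N$ that is also a twisted space,
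in such a way that the action $B\ot N\ot B\to N$ is a morphism. Maps of
twisted bimodules are bimodule maps that are morphisms. For a twisted space
$W$, we call $B\ot W\ot B$ the twisted bimodule {\em induced} from $W$.
\end{definition}

Suppose $\tau$ is bijective. A twisted bimodule with bijective twist is then
what Shepler and Witherspoon call a $B$-bimodule {\em compatible} with $\tau$.
An $A$-bimodule $M$, with action $\rho:A\ot M\ot A\to M$, is {\em compatible}
with $\tau$ if it is equipped with a linear bijection
$\tau_{B,M}:B\ot M\to M\ot B$ such that
\begin{align}
\tau_{B,M}(m_B\ot1)&=(1\ot m_B)(\tau_{B,M}\ot1)(1\ot\tau_{B,M})\,,
\label{eqn:comp}\\
\tau_{B,M}(1\ot\rho)&=(\rho\ot1)(1\ot1\ot\tau)(1\ot\tau_{B,M}\ot1)
(\tau\ot1\ot1)\,;\notag
\end{align}
see~\cite[Definition~2.4]{SW}. Unit conditions such as
$\tau_{B,M}(1\ot m)=m\ot1$ follow from multiplicativity and surjectivity.

We work simultaneously in two settings.
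\begin{itemize}
\item[(I)] The map $\tau$ is bijective, $M$ is any compatible $A$-bimodule,
and all twisted spaces are required to have bijective twists.
\item[(II)] The map $\tau$ is any twisting map, $M=A$ with $\tau_{B,A}=\tau$,
and twists are not required to be bijective.
\end{itemize}
Thus a {\em twisted subspace} $W'\subseteq W$ satisfies
$\tau_W(W'\ot A)=A\ot W'$ in~(I), but only
$\tau_W(W'\ot A)\subseteq A\ot W'$ in~(II). Setting~(I) is that of~\cite{SW}.

In both settings, $M\ot N$ is a $C$-bimodule for each twisted bimodule $N$,
functorially in $N$. The algebra $A$ acts as in~(\ref{eqn:MW}), and $B$ acts
by
\begin{equation}\label{eqn:MN}
(m\ot n)b=m\ot nb\,,\qquad b(m\ot n)=\sum m'\ot b'n\,,
\end{equation}
where $\tau_{B,M}(b\ot m)=\sum m'\ot b'$. In~(I) this is the structure
of~\cite[(2.13)]{SW}. In~(II), $A\ot N=C\ot_BN$ is a $(C,B)$-bimodule. Its
right $A$-action commutes with the left $C$-action because $B\ot N\to N$ is a
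morphism. The two right actions satisfy the relations of $C$ because
$N\ot B\to N$ is a morphism.

\subsection*{Bar resolutions}
Let $\bar B=B/k1$, and let $\rbar_\bu(B)=B\ot\bar B^{\ot\bu}\ot B$ be the
reduced bar resolution. For a twisted bimodule $N$, the total complex
$F_\bu(N)$ of $\rbar_\bu(B)\ot_BN\ot_B\rbar_\bu(B)$ is a free bimodule
resolution of $N$, with
\begin{equation}\label{eqn:bar}
F_j(N)=B\ot T_j\ot B\,,\qquad
T_j=\bigoplus_{p+q=j}\bar B^{\ot p}\ot N\ot\bar B^{\ot q}\,.
\end{equation}
Each $T_j$ is a twisted space by Lemma~\ref{lem:abelian}. The differentials
come from alternating sums of multiplication and action maps on the unreduced
complex, so they are morphisms, as is the augmentation. Hence $F_\bu(N)$ is a
resolution by induced bimodules.

\subsection*{Failure of projectivity}
In setting~(I), a projective resolution of $M$ or $N$ is called
{\em compatible} if its terms are compatible with $\tau$ and their twisting
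maps form a chain map lifting the given one. If $P_\bu\to M$ and $Q_\bu\to N$
are compatible, then the {\em twisted product complex}
$\Tot(P_\bu\ot Q_\bu)$, with its usual differential, is a resolution of
$M\ot N$ by $C$-bimodules~\cite[Lemmas~3.1 and~3.5]{SW}.

According to~\cite[Theorem~3.10]{SW}, its terms are projective under the
following {\em embedding hypothesis}: There are bimodule embeddings of each
$P_i$ into a sum of copies of $A\ot A$, and of each $Q_j$ into a sum of copies
of $B\ot B$, under which the twisting maps are restrictions of sums of copies
of $(1\ot\tau)(\tau\ot1)$ and $(\tau\ot1)(1\ot\tau)$, respectively. However,
the argument given there shows only that $P_i\ot Q_j$ embeds in a free
bimodule.

\begin{prop}\label{prop:counter}
There is a bijective twisting map for $A=k[x]$ and $B=k[y]$, preserving total
degree, such that the Koszul resolutions of $A$ and $B$ are compatible and
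satisfy the embedding hypothesis, while $C$ has infinite projective dimension
as a bimodule. In particular, the twisted product complex is not a projective
resolution, and no product resolution exists.
\end{prop}

\begin{proof}
Let $C$ be the Clifford algebra over $Z=k[u,v]$ with generators $x,y$ and
relations
\[
x^2=u,\qquad y^2=v,\qquad xy+yx=u+v\,.
\]
For each basis $e_1,e_2$ of $Zx\oplus Zy$, the elements $1,e_1,e_2,e_1e_2$
form a $Z$-basis of $C$. Hence $\{x^iy^j\}$ and $\{y^jx^i\}$ are both
$k$-bases. So $C=\ttp$ with $\tau$ bijective and homogeneous.

Let $P_0=A\ot A$ and $P_1=\Ker m_A$, which is free on $x\ot1-1\ot x$. This is
the Koszul resolution of $A$. The bimodule $P_0$ is compatible via
$\tau_0=(1\ot\tau)(\tau\ot1)$. Since $(m_A\ot1)\tau_0=\tau(1\ot m_A)$, and
$\tau_0$ and $\tau$ are bijective, $\tau_0$ restricts to a bijection
$B\ot P_1\to P_1\ot B$. Thus $P_\bu$ is compatible, and the inclusions
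$P_i\subseteq A\ot A$ satisfy the embedding hypothesis. The same argument
applies to $B$.

Now $z=x-y$ satisfies $z^2=0$. The $Z$-basis $1,z,x,zx$ shows that $C$ is a
free left module over $k[z]/(z^2)$. If $C$ had a projective bimodule
resolution of finite length, then applying $-\ot_Ck$ would give a projective
resolution of $k$ of finite length over $C$, and hence over $k[z]/(z^2)$. This
is impossible.
\end{proof}

\begin{remark}\label{rem:split}
It does not help to require that the embeddings split as bimodule maps. If
$\operatorname{char}k\neq2$, repeat the proof with $Z=k$ and $u=v=1$, letting
$x$ and $y$ act on $k$ by~$1$. Then $A$ and $B$ are separable, so $\Ker m_A$
and $\Ker m_B$ are direct summands.

Neither algebra is new. For non-Koszul twisted products of $k[x]$ and $k[y]$,
see Conner and Goetz~\cite{CG} and Bances and Valqui~\cite{BV}. L\'opez Pe\~na
and Navarro~\cite{LN} used the four-dimensional algebra to refute a bound on
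Hochschild dimension stated in~\cite{GG99}.
\end{remark}

\section{Product resolutions for bimodules}\label{sec:bimod}

We work in setting (I) or (II). Fix a twisted bimodule $N$ and a projective
$A$-bimodule resolution $P_\bu$ of $M$, on which no twisting is assumed. We
first resolve $M\ot(B\ot W_\bu\ot B)$ for a complex $W_\bu$ of twisted spaces,
using only $P_\bu$ and the homology of $W_\bu$. We then pass to $M\ot N$, by a
filtration in Lemma~\ref{lem:glue} and by an augmentation in
Lemma~\ref{lem:aug}.

\subsection*{Induced complexes}
A {\em model} of a complex $Y$ of modules over a ring is a quasi-isomorphism
$X\to Y$ from a complex of projective modules. We use two standard facts: Any
two models of $Y$ are homotopy equivalent, and a chain map out of a complex of
projectives lifts along any surjective quasi-isomorphism. The following
standard lemma is the inductive step in Wall's construction~\cite{Wall}.

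\begin{lemma}\label{lem:wall}
Let $0\to Y'\to Y\to Y''\to0$ be an exact sequence of complexes, and let
$\phi':X'\to Y'$ and $\phi'':X''\to Y''$ be models. There is a model
$\phi:X\to Y$ with $X_n=X'_n\oplus X''_n$ such that $X'$ is a subcomplex,
$X/X'=X''$ as complexes, and $\phi$ induces $\phi'$ and $\phi''$.
\end{lemma}

\begin{proof}
Let $K_n=Y_n\oplus X'_{n-1}$ with $d(y,x)=(dy+\phi'x,-dx)$. The projection
$K\to Y''$ is surjective, and its kernel is the cone of $\phi'$, which is
exact. So $\phi''$ lifts to a chain map $(\psi,-t):X''\to K$. This means that
$d\psi=\psi d+\phi't$ and $dt=-td$. Set
\[
d(x',x'')=(dx'+tx'',\,dx'')\,,\qquad \phi(x',x'')=\phi'x'+\psi x''\,.
\]
The two identities give $d^2=0$ and $\phi d=d\phi$. By the Five Lemma, $\phi$
is a quasi-isomorphism.
\end{proof}

For a twisted space $W$, use the structure~(\ref{eqn:MW}) to define
$A$-bimodules
\[
P_i\star W=
\begin{cases}
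P_i\ot W&\text{in setting (I),}\\
(A\ot W)\ot_AP_i&\text{in setting (II).}
\end{cases}
\]
Reversing the order of the factors in~(II) is what allows us to drop
bijectivity.

\begin{lemma}\label{lem:star}
The complex $P_\bu\star W$ is a projective $A$-bimodule resolution of
$M\ot W$. If $P_i=A\ot V_i\ot A$, then $P_i\star W\cong A\ot V_i\ot W\ot A$.
\end{lemma}

\begin{proof}
In~(I), exactness is clear, and $1\ot1\ot\tau_W$ is a bimodule isomorphism
from the free bimodule $A\ot V_i\ot W\ot A$ to $(A\ot V_i\ot A)\ot W$.
In~(II), the augmented complex $P_\bu\to A$ is contractible as a complex of
left modules, so it stays exact under $(A\ot W)\ot_A-$. Moreover
\[
(A\ot W)\ot_A(A\ot V_i\ot A)=A\ot W\ot V_i\ot A
\]
is free. In both settings $-\star W$ preserves direct summands, and so it
preserves projectives.
\end{proof}

\begin{lemma}\label{lem:model}
Let $W_\bu$ be a complex of twisted spaces with homology $H_\bu$. The complex
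of $A$-bimodules $M\ot W_\bu$ has a model $G$ with
$G_n=\bigoplus_{i+j=n}P_i\star H_j$.
\end{lemma}

\begin{proof}
Let $W^{(j)}$ be the quotient complex
$W_j/dW_{j+1}\to W_{j-1}\to\cdots\to W_0$, and let $W^{(-1)}=0$. The kernel of
$W^{(j)}\to W^{(j-1)}$ is the complex $W_j/dW_{j+1}\to dW_j$ in degrees $j$
and $j-1$. The inclusion of $H_j$ into this kernel, in degree $j$, is a
quasi-isomorphism. By Lemma~\ref{lem:star}, the complex $P_\bu\star H_j$,
shifted to start in degree $j$, is a model of the tensor product of $M$ with
this kernel.

Lemma~\ref{lem:wall} now gives, by induction, models
$G^{(j)}\to M\ot W^{(j)}$ that commute with surjections
$G^{(j)}\to G^{(j-1)}$ whose kernels are these shifted complexes. In degree
$n$, both towers are constant for $j>n$. Their inverse limit is the required
model.
\end{proof}

\begin{lemma}\label{lem:induce}
For a twisted space $W$, the map
$\iota:m\ot w\mapsto m\ot1\ot w\ot1$ extends to a natural isomorphism of
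$C$-bimodules
\[
C\ot_A(M\ot W)\ot_AC\ \cong\ M\ot(B\ot W\ot B)\,.
\]
If $W_\bu$ is a complex of twisted spaces and $G$ is a model of $M\ot W_\bu$
over $A^e$, then $C\ot_AG\ot_AC$ is a model of $M\ot(B\ot W_\bu\ot B)$ over
$C^e$.
\end{lemma}

\begin{proof}
The map $\iota$ is $A$-bilinear because the unit of $B$ is a morphism, so it
extends to a $C$-bimodule map. Since $C=A\ot B$ as a left $A$-module, the
source of this map is $(C\ot_AM)\ot W\ot B$. By~(\ref{eqn:MN}), the map is
$\theta\ot1\ot1$, where
\[
\theta:C\ot_AM\to M\ot B\,,\qquad c\ot m\mapsto c(m\ot1)\,.
\]
In~(I) we have $C\ot_AM=B\ot M$ and $\theta=\tau_{B,M}$. In~(II), $\theta$ is
the canonical map $C\ot_AA\to C$. In both cases it is bijective.

Let $K$ be the cone of $G\to M\ot W_\bu$. It is exact, and so is
$K\ot_AC=K\ot B$. In~(I), $C$ is a free right $A$-module. In~(II), $K\ot B$
consists of projective left $A$-modules and is therefore contractible as a
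complex of left $A$-modules. Either way, $C\ot_AK\ot_AC$ is exact. Finally,
the terms of $C\ot_AG\ot_AC=C^e\ot_{A^e}G$ are projective.
\end{proof}

\subsection*{Filtered resolutions}

\begin{definition}
Let $F_\bu\to N$ be a resolution by twisted bimodules. An {\em induced
filtration} of $F_\bu$ is a chain
$0=F^{-1}\subseteq F^0\subseteq F^1\subseteq\cdots$ of subcomplexes of twisted
bimodules, with union $F_\bu$, together with isomorphisms of complexes of
twisted bimodules
\[
F^r/F^{r-1}\cong B\ot W^r_\bu\ot B\,,
\]
where each $W^r_\bu$ is a complex of twisted spaces and the differential on
the right is $1\ot d\ot1$. Its {\em core} consists of the twisted spaces
$H_j=\bigoplus_r\coh_j(W^r_\bu)$.
\end{definition}

\begin{lemma}\label{lem:glue}
If some resolution of $N$ has an induced filtration with core $H_\bu$, then
$M\ot N$ has a projective $C$-bimodule resolution with terms
\begin{equation}\label{eqn:terms}
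X_n=\bigoplus_{i+j=n}C\ot_A(P_i\star H_j)\ot_AC\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:model} and~\ref{lem:induce}, $M\ot(F^r/F^{r-1})$ has a
model with terms
$\bigoplus_{i+j=n}C\ot_A(P_i\star\coh_j(W^r_\bu))\ot_AC$. Using
Lemma~\ref{lem:wall}, adjoin these one at a time to obtain models
$X^r\to M\ot F^r$, each extending the previous one. Homology commutes with
increasing unions, so $X=\bigcup_rX^r$ is a model of $M\ot F_\bu$. It has the
stated terms, and $M\ot F_\bu$ resolves $M\ot N$.
\end{proof}

A {\em connected filtration} of $B$ is an exhaustive algebra filtration
$k=B_{\le0}\subseteq B_{\le1}\subseteq\cdots$. We regard $k$ as a bimodule
over the connected graded algebra $\gr B$ in the usual way.

\begin{lemma}\label{lem:filtered}
Suppose $B$ has a connected filtration, $N$ has an exhaustive bimodule
filtration $0=N_{\le-1}\subseteq N_{\le0}\subseteq\cdots$, and all $B_{\le r}$
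and $N_{\le r}$ are twisted subspaces. Then $F_\bu(N)$ has an induced
filtration whose core is $H_j\cong\Tor_j^{(\gr B)^e}(k,\gr N)$.
\end{lemma}

\begin{proof}
Give the spaces $T_j$ of~(\ref{eqn:bar}) the tensor product filtration. Each
$(T_j)_{\le r}$ is a twisted subspace by Lemma~\ref{lem:abelian}. Put
$F^r=B\ot(T_\bu)_{\le r}\ot B$.

Since $\bar B_{\le0}=0$, the bimodules in $F^r$ are generated by tensors
\[
1\ot\bar b_1\ot\cdots\ot\bar b_p\ot n\ot\bar b_{p+1}\ot\cdots
\ot\bar b_{p+q}\ot1
\]
in which the filtration degrees add up to at most $r$ and each $b_l$ has
degree at least~$1$. The terms of the differential that move $b_1$ or
$b_{p+q}$ into an outer factor therefore lie in $F^{r-1}$. All other terms lie
in $1\ot(T_\bu)_{\le r}\ot1$. Hence $F^r$ is a subcomplex, and
$F^r/F^{r-1}=B\ot\gr_rT_\bu\ot B$ with differential of the form $1\ot d\ot1$.
Here $d$ is a morphism, being a restriction of one. The inner terms that
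define $d$ identify $\gr T_\bu$ with the complex
$k\ot_{\gr B}F_\bu(\gr N)\ot_{\gr B}k$, whose homology is the stated $\Tor$.
\end{proof}

\subsection*{Augmented algebras}
The next lemma is the usual cancellation of invertible parts of a
differential.

\begin{lemma}\label{lem:cancel}
Let $R=S\oplus J$, where $S$ is a subring and $J$ is a nilpotent ideal. Let
$X$ and $G$ be complexes of projective modules over $R$ and $S$, respectively,
with $X/JX$ homotopy equivalent to $G$. Then $X$ is homotopy equivalent to a
complex with terms $R\ot_SG_n$. The same holds for graded modules that are
bounded below if, instead of nilpotence, we assume that $R=S\oplus J$ is
$\N$-graded and $J\subseteq R_{>0}$.
\end{lemma}

\begin{proof}
Under either hypothesis, $K=JK$ implies $K=0$. Applying this to the cokernel
and then to the (split) kernel, we see that a map of projective $R$-modules is
bijective if it is bijective modulo $J$.

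Choose a homotopy equivalence $f:X/JX\to G$. For each $n\ge1$, add to $X$ the
contractible complex $R\ot_SG_n\xrightarrow{1}R\ot_SG_n$ in degrees $n$ and
$n-1$, and extend $f$ to its reduction by $(1,d)$. Now $f$ is surjective; in
degree~$0$ this uses surjectivity on $\coh_0$. Its kernel is an exact complex
of projectives, so it splits. Thus
\[
X_n/JX_n\cong G_n\oplus E_n\oplus dE_{n+1}\,,
\]
where each $E_n$ is projective and $d$ is injective on $E_n$. Lift the
inclusions of $G_n$ and $E_n$ to $S$-linear maps $\gamma$ and $\eta$ into
$X_n$. The $R$-linear map
\[
(\gamma,\eta,d\eta):R\ot_S(G_n\oplus E_n\oplus E_{n+1})\longrightarrow X_n
\]
is bijective modulo $J$, hence bijective. The last two summands form a
contractible subcomplex of $X$. The quotient has terms $R\ot_SG_n$, and the
quotient map is a quasi-isomorphism of complexes of projectives, hence a
homotopy equivalence.
\end{proof}

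\begin{definition}\label{def:stable}
An ideal $B_+$ with $B=k\oplus B_+$ is a {\em stable augmentation ideal} if
\[
\tau(B_+\ot A)\subseteq A\ot B_+\qquad\text{and}\qquad
\tau_{B,M}(B_+\ot M)\subseteq M\ot B_+\,.
\]
We say that {\em the data are graded} if $A$, $B$, $M$, $N$, and $P_\bu$ are
$\N$-graded, $B_+=B_{>0}$, and $\tau$, $\tau_{B,M}$, and $\tau_N$ preserve
total degree.
\end{definition}

\begin{lemma}\label{lem:aug}
Suppose $B$ has a stable augmentation ideal $B_+$, and either $B_+$ is
nilpotent or the data are graded. Then the spaces $H_j=\Tor_j^{B^e}(k,N)$ are
twisted spaces, and $M\ot N$ has a projective resolution with
terms~(\ref{eqn:terms}).
\end{lemma}

\begin{proof}
If the data are graded, carry out all constructions with graded modules and
homogeneous maps. Since $B_+A\subseteq AB_+$, the space $I=AB_+$ is an ideal
of $C$, with $C=A\oplus I$ and $I^r\subseteq AB_+^r$. So $C^e=A^e\oplus J$ for
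$J=I\ot C^{op}+C\ot I^{op}$, and Lemma~\ref{lem:cancel} applies to this
decomposition.

Write $F_\bu=F_\bu(N)$. The augmentation $\varepsilon:B\to k$ is a morphism.
Hence $T_\bu=k\ot_BF_\bu\ot_Bk$ is a complex of twisted spaces, with homology
$H_\bu$. The chain map
\[
\pi=1\ot\varepsilon\ot1\ot\varepsilon:\ M\ot F_\bu\longrightarrow M\ot T_\bu
\]
is $A$-bilinear. It kills $(M\ot F_\bu)B_+$, and it kills $B_+(M\ot F_\bu)$ by
the condition on $\tau_{B,M}$. So it kills $J(M\ot F_\bu)$. Now $\pi\iota=1$,
and by Lemma~\ref{lem:induce}, $\iota$ induces a bijection from $M\ot T_j$ to
$(M\ot F_j)/J(M\ot F_j)$. Therefore $\pi$ induces an isomorphism of complexes
\[
A^e\ot_{C^e}(M\ot F_\bu)\cong M\ot T_\bu\,.
\]

By Lemmas~\ref{lem:star} and~\ref{lem:induce},
$C^e\ot_{A^e}(P_\bu\star T_j)$ is a projective resolution of $M\ot F_j$. Its
reduction modulo $J$ is $P_\bu\star T_j$, so
$\Tor_i^{C^e}(A^e,M\ot F_j)=0$ for $i>0$. Let $X$ be any projective resolution
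of $M\ot N$, and choose a comparison map $X\to M\ot F_\bu$. Its cone is an
exact complex, bounded below, on whose terms $\Tor_{>0}^{C^e}(A^e,-)$
vanishes. So the cone remains exact modulo $J$, and $X/JX$ is a model of
$M\ot T_\bu$. It is thus homotopy equivalent to the model $G$ of
Lemma~\ref{lem:model}. Now apply Lemma~\ref{lem:cancel}.
\end{proof}

\subsection*{Product resolutions}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $C=\ttp$, let $M$ be an $A$-bimodule, and let $N$ be a twisted
$B$-bimodule, in setting {\rm(I)} or {\rm(II)}. Let
\[
P_\bu=A\ot V_\bu\ot A\qquad\text{and}\qquad Q_\bu=B\ot W_\bu\ot B
\]
be any free bimodule resolutions of $M$ and $N$. Assume one of the following.
\begin{itemize}
\item[(a)] The $W_j$ are twisted spaces, and the differentials and
augmentation of $Q_\bu$ are morphisms.
\item[(b)] The algebra $B$ is connected graded, $N$ is $\N$-graded, and
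$B_{\le r}$ and $N_{\le r}$ are twisted subspaces for all $r$.
\item[(c)] The algebra $B$ has a stable augmentation ideal $B_+$, and either
$B_+$ is nilpotent or the data are graded.
\end{itemize}
Then $M\ot N$ has a free $C$-bimodule resolution
\[
\cdots\to X_2\to X_1\to X_0\to M\ot N\to0\,,\qquad
X_n=\bigoplus_{i+j=n}C\ot V_i\ot W_j\ot C\,.
\]
More generally, for any projective resolution $P_\bu$ of $M$ (graded, if the
data are assumed graded), there is a projective resolution of $M\ot N$ with
terms~(\ref{eqn:terms}), where $H_j=W_j$ in case {\rm(a)} and
$H_j=\Tor_j^{B^e}(k,N)$ in cases {\rm(b)} and {\rm(c)}.
\end{thm}

\begin{proof}
We prove the last statement first. In case~(a), the filtration of $Q_\bu$ by
homological degree is an induced filtration with core $W_\bu$, and
Lemma~\ref{lem:glue} applies. Case~(b) follows from Lemmas~\ref{lem:glue}
and~\ref{lem:filtered}, and case~(c) is Lemma~\ref{lem:aug}.

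When $P_\bu$ is free, Lemma~\ref{lem:star} identifies the summands
of~(\ref{eqn:terms}) with $C\ot V_i\ot H_j\ot C$. This completes case~(a). In
cases (b) and~(c), the complex $k\ot_BQ_\bu\ot_Bk$ has terms $W_j$ and
homology $H_j$. So $W_j\cong H_j\oplus E_j\oplus E_{j+1}$ for vector spaces
$E_j$ with $E_0=0$. For each $i\ge0$ and $j\ge1$, add the contractible complex
consisting of two copies of $C\ot V_i\ot E_j\ot C$ in degrees $i+j$ and
$i+j-1$.
\end{proof}

\begin{remark}\label{rem:diff}
In case (a), write $X_{i,j}=C\ot V_i\ot W_j\ot C$. The differential
constructed above has the form $d^0+d^1+d^2+\cdots$ with
$d^s:X_{i,j}\to X_{i+s-1,j-s}$, where $d^0$ is induced by the differential of
$P_\bu$. The other components are found recursively by Lemma~\ref{lem:wall}.

The roles of the two factors may be exchanged, since $C^{op}$ is a twisted
tensor product of $B^{op}$ and $A^{op}$. In particular, let $A$ and $B$ be
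connected graded, and let $\tau$ be a graded twisting map that is
{\em one-sided} in the sense of~\cite{CG}, that is,
$\tau(B_+\ot A)\subseteq A\ot B_+$ or $\tau(B\ot A_+)\subseteq A_+\ot B$.
Then case~(c) gives a product resolution of $C$ from any $\N$-graded free
resolutions of $A$ and $B$, whether or not $\tau$ is bijective.
\end{remark}

When both resolutions happen to be compatible, we recover the twisted product
complex itself.

\begin{cor}\label{cor:strict}
In setting {\rm(I)}, let $P_\bu$ and $Q_\bu$ be compatible projective
resolutions of $M$ and $N$. Suppose that for all $i$ and $j$, either
\begin{itemize}
\item[(i)] $Q_j$ is a direct summand, as a twisted bimodule, of an induced
bimodule, or
\item[(ii)] condition {\rm(b)} or {\rm(c)} of Theorem~\ref{thm:main} holds
with $P_i$ and $Q_j$ in place of $M$ and $N$.
\end{itemize}
Then the twisted product complex is a projective resolution of $M\ot N$.
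\end{cor}

\begin{proof}
Only projectivity is in question. Take $M=P_i$, resolved by itself. In
case~(i), Lemma~\ref{lem:induce} shows that $P_i\ot Q_j$ is a summand of some
$C\ot_A(P_i\ot W)\ot_AC$, which is projective by Lemma~\ref{lem:star}. In
case~(ii), we have $\Tor_{>0}^{B^e}(k,Q_j)=0$, so the theorem gives a
projective resolution of $P_i\ot Q_j$ of length zero.
\end{proof}

\begin{remark}
By (i), \cite[Theorem~3.10]{SW} becomes true if the embeddings of the $Q_j$
are required to have bimodule retractions that commute with the twists. No
embeddings of the $P_i$ are then needed. The resolutions of $B$ used
in~\cite[Corollary~3.12 and Theorem~4.2]{SW} consist of induced bimodules, so
those results are unaffected by Proposition~\ref{prop:counter}. By~(ii), the
theorem is true as originally stated if $B_+$ is a nilpotent augmentation
ideal with $\tau(B_+\ot A)\subseteq A\ot B_+$. Indeed, the embedding
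hypothesis then forces $\tau_{B,P_i}(B_+\ot P_i)\subseteq P_i\ot B_+$.
\end{remark}

Write $\Hdim R$ for the projective dimension of an algebra $R$ over $R^e$. A
module is {\em perfect} if it has a finite resolution by finitely generated
projectives, and $R$ is {\em homologically smooth} if it is perfect over
$R^e$.

\begin{cor}\label{cor:smooth}
Let $A$ be any algebra, let $B$ have a connected filtration, and let $\tau$ be
any twisting map with $\tau(B_{\le r}\ot A)\subseteq A\ot B_{\le r}$ for all
$r$. Then
\[
\Hdim(\ttp)\le\Hdim A+\Hdim(\gr B)\,.
\]
If $A$ and $\gr B$ are homologically smooth, then so is $\ttp$.
\end{cor}

\begin{proof}
Apply Lemmas~\ref{lem:glue} and~\ref{lem:filtered} in setting (II) with $N=B$.
The core vanishes above degree $\Hdim(\gr B)$, and it is finite dimensional if
$\gr B$ is homologically smooth. By Lemma~\ref{lem:star}, $P_i\star H_j$ is
finitely generated when $P_i$ is finitely generated and $H_j$ is finite
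dimensional.
\end{proof}

One cannot replace $\gr B$ by $B$ here: The example in Remark~\ref{rem:split}
satisfies the hypothesis with $B_{\le1}=B$, and it has $\Hdim A=\Hdim B=0$.

\subsection*{Examples}
For every twisting map, case~(a) combines an arbitrary resolution of $A$ with
the bar resolution of $B$. Case~(b) applies to all strongly graded twisting
maps with $B$ connected, and to Ore extensions $A[y;\sigma,\delta]$ with
$\sigma$ any endomorphism. It also applies to the skew group algebra of a
group acting by graded automorphisms on a connected graded algebra $B$, in any
characteristic.

\begin{example}
Let $B$ be a Hopf algebra acting on $A$, so that the smash product $A\#B$ has
twisting map $\tau(b\ot a)=\sum b_1\cdot a\ot b_2$. Each left $B$-comodule is
twisted by $w\ot a\mapsto\sum w_{-1}\cdot a\ot w_0$. Let $W_\bu\ot B$ be any
free resolution of the trivial right module $k$. As in~\cite{Negron}, the
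complex $B\ot(W_\bu\ot B)$ resolves $B$, with diagonal right action and with
left action and coaction on the first factor. The bijection
$b\ot w\ot c\mapsto\sum bc_1\ot w\ot c_2$ identifies its terms with the
bimodules induced from the trivial comodules $W_j$. So case~(a) gives a
product resolution of $A\#B$ from any free resolution of $A$, which need not
be equivariant.
\end{example}

\begin{example}
The components $d^s$ with $s\ge2$ in Remark~\ref{rem:diff} can be needed. Let
$B=k[y,z]$ act on $A=k[x]/(x^4)$ by the commuting derivations
$x^2\partial_x$ and $x^3\partial_x$. The smash product $C$ is graded by
$\deg x=\deg y=1$ and $\deg z=2$, and it has relations
\[
x^4=0,\qquad[y,x]=x^2,\qquad[z,x]=x^3,\qquad[y,z]=0\,.
\]
The first follows from the others, since
$0=[[y,z],x]=[y,x^3]-[z,x^2]=x^4$. Hence $\Tor_2^C(k,k)$ vanishes in
degree~$4$.

Take $P_\bu$ and $Q_\bu$ minimal. Then $V_1,V_2,V_3$ lie in degrees $1,4,5$,
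while $W_0=k$ and $W_1$ lies in positive degrees. Suppose $C$ were resolved by
a graded bicomplex with terms $X_{i,j}$. After applying $k\ot_C-\ot_Ck$, the
term $V_2\ot W_0$ would have degree $4$, and none of its horizontal or
vertical neighbors would contain elements of that degree. It would survive to
$\Tor_2^C(k,k)$, a contradiction. So the product resolution provided by
Theorem~\ref{thm:main} cannot be realized as a graded bicomplex with these
terms.
\end{example}

\begin{example}
The conditions on $\tau_N$ in (b) and on $\tau_{B,M}$ in (c) cannot be
dropped, even when $\tau$ is the flip. Let $A=k[x]$ and $B=k[y]$. Let
$M=k[x_1,x_2]$ and $N=k[y_1,y_2]$ be the free bimodules of rank one, where the
subscripts $1$ and $2$ give the left and right actions. They are compatible
via
\[
\tau_{B,M}(f(y)\ot m)=m\,f(y+x_1-x_2)\,,\qquad
\tau_N(n\ot g(x))=g(x-y_1+y_2)\,n\,.
\]
On $M\ot N$, the element $x-y$ acts from either side as multiplication by
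$x_2-y_1$. Thus $M\ot N$ is a torsion module over the domain $C^e$, and it is
not projective.
\end{example}

\section{Skew Calabi-Yau twisted tensor products}\label{sec:CY}

An algebra $R$ is {\em skew Calabi-Yau} of dimension $d$ if it is
homologically smooth, $\Ext^i_{R^e}(R,R^e)=0$ for $i\neq d$, and
$\Ext^d_{R^e}(R,R^e)$ is the regular bimodule twisted on one side by an
automorphism. The last condition says that this bimodule has a {\em two-sided
basis}, that is, one element that is a basis both on the left and on the
right.

Liu, Wang, and Wu~\cite{LWW} showed that Ore extensions preserve this
property. Wang, Shen, and Lu (see~\cite[Theorem~2.11]{SZL}) treated invertible
graded twisting maps of Ore type when $A$ and $B$ are both connected graded
and the minimal resolution of $k$ over $B$ is pure. With
Corollary~\ref{cor:smooth} available, we need neither purity nor a grading on
$A$.

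\subsection*{The graded case}
For the next two lemmas, assume that $B$ is connected graded and skew
Calabi-Yau of dimension $e$, and that $\tau$ maps $B_r\ot A$ bijectively onto
$A\ot B_r$ for all $r$. Then $C$ is graded by $C_r=AB_r=B_rA$, and we regard
$A$ as $C/C_{>0}$. We use graded $\Hom$ and $\Ext$; these agree with the
ungraded ones when the first argument is perfect.

Applying $-\ot_Bk$ to a bimodule resolution of $B$ shows that $k$ is a perfect
$B$-module and that
$\RHom_B(k,B)\cong k\ot^{\mathbf L}_B\RHom_{B^e}(B,B^e)$. So $\Ext^q_B(k,B)$
is one-dimensional for $q=e$ and zero otherwise, and $k$ has projective
dimension $e$.

\begin{lemma}\label{lem:E}
We have $\Ext^q_C(A,C)=0$ for $q\ne e$. The $A$-bimodule $E=\Ext^e_C(A,C)$
lies in a single degree and has a two-sided basis.
\end{lemma}

\begin{proof}
Since $A=C\ot_Bk$ and $C$ is a free right $B$-module, $A$ is a perfect left
$C$-module of projective dimension at most $e$, and
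\[
\Ext^q_C(A,C)=\Ext^q_B(k,B\ot A)=\Ext_B^q(k,B)\ot A\,.
\]
This proves the vanishing and shows that $E$ lies in one degree. In particular
$EC_{>0}=0$. The functor $\Ext^e_C(A,-)$ is right exact and preserves direct
sums, so $E=E\ot_CA\cong\Ext^e_C(A,A)$ as $A$-bimodules.

The bar resolution $B\ot\bar B^{\ot\bu}$ of $k$ is a complex of twisted
spaces. Thus $A\ot B\ot\bar B^{\ot\bu}$ resolves $A$ by $(C,A)$-bimodules that
are free over $C$. Applying $\Hom_C(-,A)$ gives the complex
$\Hom_A(A\ot\bar B^{\ot\bu},A)$. Therefore
\[
E\cong\Hom_A(A\ot H_e,A)\,,\qquad H_e=\Tor^B_e(k,k)\,.
\]
The same formula with $A=k$ shows that $H_e$ is one-dimensional. Its twist is
therefore $h\ot a\mapsto\nu(a)\ot h$ for an algebra endomorphism $\nu$ of $A$,
which is bijective by Lemma~\ref{lem:abelian}. The functional $f$ dual to
$1\ot h$ is a right basis and satisfies $af=f\nu(a)$, so it is a two-sided
basis.
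\end{proof}

In the pure case, $\nu$ is the determinant automorphism studied in~\cite{SZL}.

\begin{lemma}\label{lem:gradedCY}
If $A$ is skew Calabi-Yau of dimension $d$, then $C$ is skew Calabi-Yau of
dimension $d+e$, and $\Ext^{d+e}_{C^e}(C,C^e)$ has a homogeneous two-sided
basis.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:smooth}, $C$ is perfect over $C^e$. Being a graded
module, it has a finite resolution $L$ by finitely generated graded projective
bimodules. Let $D=\Hom_{C^e}(L,C\ot C)$, a bounded cochain complex of graded
projective bimodules under the inner actions on $C\ot C$. Then
\[
A\ot_CD\cong\Hom_{C^e}(L,C\ot A)\cong\Hom_{C\ot A^{op}}(L\ot_CA,\,C\ot A)\,,
\]
and $L\ot_CA$ is a projective resolution of $A$ over $C\ot A^{op}$. The
identity $\Hom_{C\ot A^{op}}(A,-)=\Hom_{A^e}(A,\Hom_C(A,-))$ gives the change
of rings spectral sequence
\[
\Ext^p_{A^e}\big(A,\Ext^q_C(A,C\ot A)\big)\ \Longrightarrow\
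\coh^{p+q}(A\ot_CD)\,,
\]
which respects the inner actions by naturality. By Lemma~\ref{lem:E}, its only
nonzero row is $q=e$, with entries
\[
\Ext^p_{A^e}(A,E\ot A)\cong\Ext^p_{A^e}(A,A\ot A)\ot_AE\,.
\]
So the cohomology of $A\ot_CD$ is concentrated in degree $d+e$. There it is an
$A$-bimodule $U$ that lies in a single internal degree and has a two-sided
basis.

As $U$ is a free left $A$-module, $A\ot_CD$ is homotopy equivalent, as a
complex of graded left $A$-modules, to $U$ placed in degree $d+e$. After
reindexing, Lemma~\ref{lem:cancel} applies to $C=A\oplus C_{>0}$. It shows
that $D$ is homotopy equivalent, as a complex of graded left $C$-modules, to
$C\ot_AU$ in degree $d+e$. Thus $\Omega=\coh^{d+e}(D)$ is the only cohomology
of $D$, and $\Omega=C\ot_A\Omega'$, where $\Omega'$ is its component of lowest
degree. Moreover, the natural $A$-bimodule map
$\Omega'\cong A\ot_C\Omega\to U$ is bijective.

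The hypotheses also hold for the subalgebras $A^{op}$ and $B^{op}$ of
$C^{op}$, so $\Omega=\Omega'\ot_AC$ as well. A two-sided basis of $\Omega'$
over $A$ is therefore a two-sided basis of $\Omega$ over $C$.
\end{proof}

\subsection*{The filtered case}
The passage from graded to filtered algebras follows a familiar pattern;
compare~\cite{ZSL}.

\begin{thm}\label{thm:CY}
Let $A$ be any skew Calabi-Yau algebra of dimension $d$. Let $B$ have a
connected filtration for which $\gr B$ is skew Calabi-Yau of dimension $e$.
Let $\tau$ be a bijective twisting map with
$\tau(B_{\le r}\ot A)=A\ot B_{\le r}$ for all $r$. Then $\ttp$ is skew
Calabi-Yau of dimension $d+e$.
\end{thm}

\begin{proof}
The algebra $C$ is homologically smooth by Corollary~\ref{cor:smooth}. Filter
it by $C_{\le r}=AB_{\le r}=B_{\le r}A$. Then $\gr C$ is a twisted tensor
product of $A$ and $\gr B$ to which Lemma~\ref{lem:gradedCY} applies.

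Choose a resolution of $\gr C$ by finitely generated graded free bimodules. It
is the associated graded complex of a filtered free resolution $L$ of $C$; see
\cite[Section~7.6]{MR}. The complex $D=\Hom_{C^e}(L,C^e)$ has a filtration
that is exhaustive and bounded below in each degree, with
$\gr D=\Hom_{(\gr C)^e}(\gr L,(\gr C)^e)$. Its spectral sequence
converges~\cite[Theorem~5.5.1]{Weibel}, and the first page is concentrated in
total degree $d+e$. Hence $\gr\coh^n(D)\cong\coh^n(\gr D)$ as
$\gr C$-bimodules for all $n$. So $\coh^n(D)=0$ for $n\neq d+e$. By induction
on filtration degree, any lift of a homogeneous two-sided basis of
$\coh^{d+e}(\gr D)$ is a two-sided basis of $\coh^{d+e}(D)$.
\end{proof}

\section{Product resolutions for left modules}\label{sec:left}

The difficulty exhibited in Proposition~\ref{prop:counter} does not arise for
left modules. In this section $k$ may be any commutative ring, and $\tau$ is a
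bijective twisting map.

Following~\cite[Definition~5.1]{SW}, a left $A$-module $M$ with action $\rho$
is {\em compatible} with $\tau$ if it is equipped with a linear bijection
$\tau_{B,M}$ satisfying~(\ref{eqn:comp}) and
\[
\tau_{B,M}(1\ot\rho)=(\rho\ot1)(1\ot\tau_{B,M})(\tau\ot1)\,.
\]
For every left $B$-module $N$, the tensor product $M\ot N$ is then a left
$C$-module, with $A$ acting on $M$ and $B$ acting as in~(\ref{eqn:MN}).
Compatible resolutions are defined as for bimodules.

\begin{lemma}\label{lem:left}
If $M$ is compatible with $\tau$, then $M\ot B\cong C\ot_AM$ as left
$C$-modules.
\end{lemma}

\begin{proof}
Under the identification $C\ot_AM=B\ot M$, the $C$-module map
$c\ot m\mapsto c(m\ot1)$ is the bijection $\tau_{B,M}$.
\end{proof}

\begin{thm}\label{thm:left}
Let $M$ be a left $A$-module compatible with $\tau$, and let $N$ be a left
$B$-module. Assume that $B$ and $M$ are flat over $k$. Let $P_\bu\to M$ and
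$Q_\bu\to N$ be any projective resolutions.
\begin{itemize}
\item[(i)] If $Q_j=B\ot W_j$ with each $W_j$ free over $k$, then $M\ot N$ has
a projective $C$-module resolution with terms
$\bigoplus_{i+j=n}(C\ot_AP_i)\ot W_j$.
\item[(ii)] If $P_\bu$ is compatible with $\tau$, then
$\Tot(P_\bu\ot Q_\bu)$ is a projective $C$-module resolution of $M\ot N$.
\end{itemize}
\end{thm}

\begin{proof}
Since $M$ is flat, $M\ot Q_\bu$ resolves $M\ot N$.

(i) The right $A$-module $C=B\ot A$ is flat. By Lemma~\ref{lem:left},
$(C\ot_AP_\bu)\ot W_j$ is therefore a projective resolution of $M\ot Q_j$.
Filter $M\ot Q_\bu$ by homological degree and apply Lemma~\ref{lem:wall}
repeatedly, as in the proof of Lemma~\ref{lem:glue}.

(ii) Compatibility makes $P_\bu\ot Q_\bu$ a bicomplex of $C$-modules. Each
$Q_j$ is flat over $k$, so $\Tot(P_\bu\ot Q_\bu)\to M\ot Q_\bu$ is a
quasi-isomorphism. Each $P_i\ot Q_j$ is a summand of a direct sum of copies of
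$P_i\ot B$. By Lemma~\ref{lem:left}, $P_i\ot B\cong C\ot_AP_i$, which is
projective.
\end{proof}

\begin{remark}
Part (ii) shows that the embedding hypothesis of~\cite[Theorem~5.12]{SW} is
superfluous. So are the hypotheses of~\cite[Theorem~2.2]{WW} that the ground
ring be hereditary and that the modules $P_i\ot Q_j$ be projective. Part~(i)
dispenses with compatibility of the resolution as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} R.\ Bances and C.\ Valqui,
{\em On the classification of graded twisted planes}, arXiv:1907.09374.

\bibitem{BO} P.\ A.\ Bergh and S.\ Oppermann,
{\em Cohomology of twisted tensor products},
J.\ Algebra 320 (2008), 3327--3338.

\bibitem{CSV} A.\ \v{C}ap, H.\ Schichl, and J.\ Van\v{z}ura,
{\em On twisted tensor products of algebras},
Comm.\ Algebra 23 (1995), 4701--4735.

\bibitem{CG} A.\ Conner and P.\ Goetz,
{\em The Koszul property for graded twisted tensor products},
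arXiv:1708.02514.

\bibitem{GS} N.\ S.\ Gopalakrishnan and R.\ Sridharan,
{\em Homological dimension of Ore-extensions},
Pacific J.\ Math.\ 19 (1966), 67--75.

\bibitem{GG99} J.\ A.\ Guccione and J.\ J.\ Guccione,
{\em Hochschild homology of twisted tensor products},
K-Theory 18 (1999), 363--400.

\bibitem{GG} J.\ A.\ Guccione and J.\ J.\ Guccione,
{\em Hochschild (co)homology of Hopf crossed products},
K-Theory 25 (2002), 139--169.

\bibitem{JLS} P.\ Jara Mart\'inez, J.\ L\'opez Pe\~na, and D.\ \c{S}tefan,
{\em Koszul pairs and applications}, arXiv:1011.4243.

\bibitem{KMOOW} T.\ Karada\u{g}, D.\ McPhate, P.\ S.\ Ocal, T.\ Oke, and
S.\ Witherspoon,
{\em Gerstenhaber brackets on Hochschild cohomology of general twisted tensor
products}, arXiv:1909.02181.

\bibitem{LWW} L.-Y.\ Liu, S.-Q.\ Wang, and Q.-S.\ Wu,
{\em Twisted Calabi-Yau property of Ore extensions},
J.\ Noncommut.\ Geom.\ 8 (2014), 587--609.

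\bibitem{LN} J.\ L\'opez Pe\~na and G.\ Navarro,
{\em On the classification and properties of noncommutative duplicates},
arXiv:math/0612188.

\bibitem{MR} J.\ C.\ McConnell and J.\ C.\ Robson,
{\em Noncommutative Noetherian Rings},
Graduate Studies in Mathematics 30, Amer.\ Math.\ Soc., 2001.

\bibitem{Negron} C.\ Negron,
{\em Spectral sequences for the cohomology rings of a smash product},
arXiv:1401.3551.

\bibitem{SZL} Y.\ Shen, G.-S.\ Zhou, and D.-M.\ Lu,
{\em Nakayama automorphisms of twisted tensor products}, arXiv:1708.05317.

\bibitem{SW} A.\ V.\ Shepler and S.\ Witherspoon,
{\em Resolutions for twisted tensor products},
Pacific J.\ Math.\ 298 (2019), 445--469. Statements and numbering are cited
from arXiv:1610.00583, version dated July 24, 2018.

\bibitem{Wall} C.\ T.\ C.\ Wall,
{\em Resolutions for extensions of groups},
Proc.\ Cambridge Philos.\ Soc.\ 57 (1961), 251--255.

\bibitem{WW} X.\ Wang and S.\ Witherspoon,
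{\em Cohomology of twisted tensor products over commutative rings},
arXiv:2611.26746.

\bibitem{Weibel} C.\ A.\ Weibel,
{\em An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\bibitem{ZSL} G.-S.\ Zhou, Y.\ Shen, and D.-M.\ Lu,
{\em Skew Calabi-Yau property of normal extensions}, arXiv:1709.09292.

\end{thebibliography}

\end{document}
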